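\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\k{\mathsf k}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\D{\mathcal D}
\def\O{\mathcal O}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\K{\mathfrak K}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Skew fields of skein algebras and quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kauffman bracket skein algebra of a compact oriented surface, at a transcendental parameter, satisfies the quantum Gelfand--Kirillov conjecture if and only if it is commutative or the surface is closed of genus one or two. In these two genera the skew field of fractions is computed from a Galois ring structure. For closed surfaces of higher genus the negative answer follows from a statement valid in every rank: unless $g=n=2$, the function field of the $\SL_n$-character variety in genus $g\geq 2$ has no log-canonical system of generators. We also solve the isomorphism problem for the skew fields occurring in the conjecture: quantum tori with isomorphic skew fields of fractions are isomorphic.
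\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\k$ of characteristic zero, and all isomorphisms are $\k$-linear.

A \emph{quantum torus} has generators $x_1^{\pm1},\ldots,x_N^{\pm1}$ and relations $x_ix_j=q_{ij}x_jx_i$. The scalars $q_{ij}=q_{ji}^{-1}\in\k^*$ are arbitrary, so central generators are allowed. We call its skew field of fractions a \emph{quantum Weyl field}. The quantum Gelfand--Kirillov conjecture predicts that generic quantized enveloping algebras and quantized coordinate rings have skew fields of this form \cite{AD}, \cite{BG}, \cite{GL}. Futorny and Schwarz \cite{FS} verified it for several deformations of $U(sl_2)$ by placing the algebra in a skew group ring over a commutative subalgebra. By the theory of Galois rings \cite{FO}, the supports of the generators then determine the skew field.

We apply this idea to the Kauffman bracket skein algebra $S(\Sigma_{g,p})$, with parameter $A$, of the surface of genus $g$ with $p$ boundary components. It is the quantized coordinate ring of the $\SL_2$-character variety, and much of what is known about it points towards the conjecture. For $p>0$ it embeds in a quantum torus \cite{BW}. For $p=0$ it embeds in a skew group ring attached to a pants decomposition \cite{DS}, and in genus two there is a cluster realization \cite{ChS}, \cite{Seven}. In every genus the character variety has local log-canonical coordinates \cite{BKP} and a log Calabi--Yau compactification \cite{AB}. These results do not identify the skew field. To our knowledge the only noncommutative case in which it has been determined is the torus.

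In Section \ref{sec-galois} we recall Galois rings and classify quantum Weyl fields. In Section \ref{sec-char} we study the Brauer class of the universal representation over a character variety. Section \ref{sec-skein} treats skein algebras. Our first main result decides the conjecture for all surfaces.

\begin{theorem}\label{thm-main1}
Let $A\in\k$ be transcendental over $\Q$. Then $\Frac S(\Sigma_{g,p})$ is a quantum Weyl field if and only if either $g=0$ and $p\leq 3$, or $p=0$ and $g\in\{1,2\}$. Moreover, with $q=A^2$,
$$\Frac S(\Sigma_{2,0})\simeq\Frac\big(\k_q[x,y]\otimes\k_q[x,y]\otimes\k_{q^2}[x,y]\big),$$
where $\k_q[x,y]$ is the quantum plane.
\end{theorem}

The positive cases are obtained by the method of \cite{FS}. In the negative cases the skew group ring embeddings determine the possible parameters $q_{ij}$, and this allows us to pass to the limit $A=-1$. For closed surfaces the limit is excluded by the case $n=2$ of our second main result. The coordinates in it may be arbitrary rational functions.

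\begin{theorem}\label{thm-main2}
Let $g,n\geq2$ with $(g,n)\neq(2,2)$, and let $X$ be the $\SL_n$- or $\GL_n$-character variety of $\Sigma_{g,0}$. There are no algebraically independent generators $y_1,\ldots,y_N$ of $\k(X)$ whose Goldman brackets are $\{y_i,y_j\}=c_{ij}y_iy_j$ with $c_{ij}\in\k$.
\end{theorem}

When the conjecture holds, one may ask whether the skew field determines the matrix $(q_{ij})$. This was known for two generators \cite{AD}, for powers of one parameter of infinite order \cite{Pa}, for simple quantum tori \cite{Ri}, and for tensor products of quantum planes at roots of unity \cite{RY}. As far as we know the general case has remained open. Our third main result settles it.

\begin{theorem}\label{thm-main3}
Two quantum tori have isomorphic skew fields of fractions if and only if they are isomorphic. This happens exactly when they have the same number $N$ of generators and their parameters are related by a monomial change of generators in $\GL_N(\Z)$.
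\end{theorem}

Several ideas come from earlier work. Premet \cite{Pr} disproved the classical conjecture for most simple Lie algebras by reducing it to a commutative rationality problem. The extension of the tautological quaternion algebra over points at infinity appears in \cite{CRS} for character curves of knots, and in \cite{CWX} for Markoff surfaces. Rewriting the Goldman form by the Bruhat decomposition follows Mellit \cite{Me} and, over division rings, Rehmann \cite{Reh}. Leading terms are the tool of \cite{AD} and \cite{Ri}. We do not treat algebraic values of $A$, or skein algebras of higher rank.

\section{Galois rings}\label{sec-galois}

Let $L/K$ be a finite Galois extension with group $W$. Let $\M$ be a finitely generated free abelian group of automorphisms of $L$, normalized by $W$, whose elements have distinct restrictions to $K$. The skew group ring $L*\M$ is an Ore domain. Put $\K=(L*\M)^W$, and let $\Gamma$ be a domain with field of fractions $K$. The \emph{support} of $\sum a_mm\in L*\M$ is the set of $m$ with $a_m\neq0$. A finitely generated $\Gamma$-subring $U\subset\K$ is a \emph{Galois ring} if $KU=UK=\K$.

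\begin{proposition}[\cite{FO}, Proposition 4.1; see also \cite{FS}]\label{prop-support}
Suppose that the supports of $u_1,\ldots,u_k\in\K$ together generate $\M$ as a monoid. Then $\Gamma$ and $u_1,\ldots,u_k$ generate a Galois ring. In particular, a division subring of $\Frac(L*\M)$ containing these generators contains $\K$.
\end{proposition}

\subsection{Quantum tori}
Let $M$ be a lattice and $\lambda:M\times M\to\k^*$ an alternating bicharacter. The quantum torus $T_\lambda$ is the twisted group algebra with basis $x^m$, $m\in M$, in which $x^mx^{m'}=\lambda(m,m')x^{m'}x^m$. Put $\D_\lambda=\Frac T_\lambda$, and let $R\subset M$ be the radical of $\lambda$. The center of $\D_\lambda$ is the rational function field $\k(R)$ generated by the $x^m$, $m\in R$, and $T_\lambda$ is simple if $R=0$ \cite{MP}, \cite{BG}.

Fix a total group order on $M$. Taking the leading term is multiplicative on $T_\lambda$, so it extends to a homomorphism from $\D_\lambda^*$ to the group of nonzero monomials. Let $\nu:\D_\lambda^*\to M$ be the exponent of the leading term. It is surjective, and $\nu(a+b)=\max(\nu(a),\nu(b))$ when $\nu(a)\neq\nu(b)$. Comparing leading terms gives, for $a,b\in\D_\lambda^*$ and $c\in\k^*$,
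\begin{equation}\label{eq-lead}
ab=c\,ba\quad\Longrightarrow\quad c=\lambda(\nu(a),\nu(b)).
\end{equation}

Let $q\in\k^*$ have infinite order. Consider $\k(x)*\Z$, where the generator $\delta$ satisfies $\delta x=qx\delta$, with the involution $\iota:x\mapsto x^{-1}$, $\delta\mapsto\delta^{-1}$. The elements
$$u=(x-x^{-1})^{-1}(\delta-\delta^{-1}),\qquad w=(x-x^{-1})^{-1}(x\delta^{-1}-x^{-1}\delta)$$
are $\iota$-invariant. The next lemma is known in equivalent forms \cite{SV}, \cite{Fr}.

\begin{lemma}\label{lem-uw}
We have $wu=quw$ and $x+x^{-1}=(1-q^{-1}u^2-w^2)(uw)^{-1}$.
\end{lemma}

\begin{proof}
From the definitions, $\delta=xu+w$ and $\delta^{-1}=x^{-1}u+w$. Hence
$$1=\delta(x^{-1}u+w)=q^{-1}x^{-1}\delta u+\delta w=q^{-1}u^2+q^{-1}x^{-1}wu+xuw+w^2.$$
Applying $\iota$ and subtracting gives $(x-x^{-1})(uw-q^{-1}wu)=0$. Both claims follow.
\end{proof}

\subsection{Birational equivalence}
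We need a standard fact about generating tuples.

\begin{lemma}\label{lem-nielsen}
If an abelian group $H$ is generated by fewer than $N$ elements, then $\GL_N(\Z)$ acts transitively on the surjections $\Z^N\to H$.
\end{lemma}

\begin{proof}
We use induction on the minimal number $k<N$ of generators. The case $k=0$ is trivial. Otherwise $H=\Z/d\oplus H'$, where $d\geq0$, $dH'=0$ and $H'$ has $k-1$ generators. Since $N\geq2$, elementary transformations bring any generating $N$-tuple to the form $(1,h_1),(0,h_2),\ldots,(0,h_N)$. As $dH'=0$, the elements $h_2,\ldots,h_N$ generate $H'$. So we can make $h_1=0$ and apply the induction hypothesis to $(h_2,\ldots,h_N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main3}]
An isomorphism $(M,\lambda)\simeq(M',\lambda')$ gives isomorphisms of the tori and of their skew fields. Conversely, identify $\D_\lambda$ with $\D_{\lambda'}$. Let $\nu'$ be the leading exponent of $\D_{\lambda'}$, and define a homomorphism $f:M\to M'$ by $f(m)=\nu'(x^m)$. By \eqref{eq-lead},
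$$\lambda'(f(m),f(m_1))=\lambda(m,m_1),$$
and $\nu'$ maps central elements to the radical $R'$ of $\lambda'$. Thus $f^{-1}(R')=R$, and $f$ induces an injection $\bar f:M/R\to M'/R'$ preserving the bicharacters.

A nonzero element of $T_\lambda$ is a sum of terms $z_mx^m$, with $z_m\neq0$ central and with the $m$ in distinct cosets of $R$. The values of $\nu'$ on these terms lie in distinct cosets of $R'$. Hence $\nu'(\D_\lambda^*)\subset f(M)+R'$, and $\bar f$ is bijective. The ranks of $R$ and $R'$ both equal the transcendence degree of the center. Therefore $M$ and $M'$ have the same rank $N$.

If $f$ is injective, then distinct monomials of $T_\lambda$ have distinct values of $\nu'$. So $M'=\nu'(\D_\lambda^*)=f(M)$, and $f$ is the required isomorphism.

If $f$ is not injective, then $M'/R'$ is a quotient of the lattice $f(M)$, which has rank less than $N$. By Lemma \ref{lem-nielsen}, $\bar f$ lifts to an isomorphism $M\to M'$. This lift preserves the bicharacters, since they factor through $M/R$ and $M'/R'$.
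\end{proof}

\section{Character varieties}\label{sec-char}

Assume $2g+p\geq3$. Let $\pi=\pi_1(\Sigma_{g,p})$, let $G$ be $\SL_n$ or $\GL_n$, and let $X=\operatorname{Hom}(\pi,G)/\!/G$. This affine variety is irreducible (for $p=0$ see \cite{RBC}). The open set $X^s$ of irreducible representations is smooth, and the representations over it form a $\mathrm{PGL}_n$-torsor. By descent we get an Azumaya algebra $\B$ of degree $n$ on $X^s$ with a homomorphism $\rho:\pi\to\B^*$. Let $\alpha$ be its Brauer class.

Let $B$ be a central simple algebra of degree $n$ over a field $F\supset\k$. A homomorphism $\pi\to B^*$ whose image spans $B$, and has reduced norm one if $G=\SL_n$, defines an $F$-point of $X^s$ at which the fibre of $\B$ is $B$ \cite{Proc}.

We use two standard facts in characteristic zero \cite{CTS}. The Brauer group of a regular integral scheme injects into that of its function field. A Brauer class of $F(\mathbb P^N)$ with zero residue along every prime divisor of $\mathbb P^N_F$ comes from $\Br F$.

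\begin{lemma}\label{lem-order}
The class $\alpha$ has order $n$ in $\Br\k(X)$.
\end{lemma}

\begin{proof}
Let $B$ be the skew field of the quantum plane at a primitive $n$-th root of unity. It is a symbol algebra of degree and exponent $n$ over its center. The group $\SL_1(B)$ is unirational, so its rational points are Zariski dense, and some two of them generate $B$. Since $\pi$ maps onto a free group of rank two, $B$ is a fibre of $\B$. So $\alpha$ has order $n$ in $\Br X^s$, which injects into $\Br\k(X)$.
\end{proof}

\subsection{Surfaces with boundary}
Write the relation of $\pi$ as $\prod_{i=1}^g[P_i,Q_i]\,C_1\cdots C_p=1$.

\begin{proposition}\label{prop-boundary}
Let $G=\SL_2$ and $p\geq1$, with $p\geq4$ if $g=0$. The functions $t_j=\tr C_j$ are algebraically independent, and $F=\k(t_1,\ldots,t_p)$ is algebraically closed in $\k(X)$. The extension $\k(X)/F$ is not purely transcendental.
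\end{proposition}

\begin{proof}
First let $t_1,\ldots,t_p$ be indeterminates. We construct a representation $\pi\to\SL_2(F)$ with $\tr C_j=t_j$. Put $\Lambda=\operatorname{diag}(2,1/2)$. For any $\tau,\tau'\in F$ there is $C\in\SL_2(F)$ with $\tr C=\tau$ and $\tr(\Lambda C^{-1})=\tau'$, because these are independent linear conditions on the diagonal of $C$. An element of $\SL_2(F)$ of trace $5/2$ is conjugate to $\Lambda$ under $\GL_2(F)$. By induction, such an element is a product of any number $k\geq2$ of matrices in $\SL_2(F)$ with prescribed traces.

For $g=0$ write $\Lambda=C_1C_2$ and $\Lambda^{-1}=C_3\cdots C_p$. For $g\geq1$ take $P_1=\Lambda$ and make the other handles trivial. The trace
$$\tr[\Lambda,Q_1]=2-\tfrac94(Q_1)_{12}(Q_1)_{21}$$
takes every value in $F$. Choose it to be $t_1$ if $p=1$ and $5/2$ if $p\geq2$, and factor $[\Lambda,Q_1]^{-1}$ as $C_1\cdots C_p$.

Thus the boundary traces are independent, and the generic fibre $X_F$ of $X\to\mathbb A^p$ has an $F$-point $\xi$. A reducible representation satisfies a relation $\prod\ell_j^{\pm1}=1$ among the eigenvalues $\ell_j$ of the $C_j$. This is impossible over the generic point, so $X_F\subset X^s$. Hence $X_F$ is regular, $\B$ is an Azumaya algebra on it, and $\B_\xi=M_2(F)$. The existence of $\xi$ also shows that $F$ is algebraically closed in $\k(X)$.

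Let $v$ be a discrete valuation of $\k(X)$ trivial on $F$. If $\B$ splits over the completion, then $\alpha$ has zero residue at $v$. Otherwise $\B$ becomes a division algebra there. Its elements of reduced norm one are integral, so all the traces of $\rho(\pi)$ are integral. These traces generate $\k[X]$. Therefore $v$ has a center on $X_F$, and again the residue is zero.

If $\k(X)/F$ were purely transcendental, $\alpha$ would thus come from $\Br F$. Evaluating at $\xi$ would give $\alpha=0$, contrary to Lemma \ref{lem-order}.
\end{proof}

\subsection{Closed surfaces}
Let $p=0$, $g\geq2$ and $G=\GL_n$. Then $X$ has dimension $N=(2g-2)n^2+2$, and $X^s$ carries Goldman's symplectic form $\omega$ \cite{Go}. Now $\alpha$ may ramify. We show that strong enough ramification forces the volume form to vanish.

\begin{proposition}\label{prop-vanish}
Let $Y$ be a smooth variety whose function field is a finite extension of $\k(X)$. Let $E\subset Y$ be a prime divisor, and let $e$ be the order of the residue of $\alpha$ along $E$. Then
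$$\ord_E\big(\omega^{N/2}\big)\geq n^2\Big(g-1-\frac ge\Big).$$
\end{proposition}

We fix notation for the proof. Choose local coordinates $z,z_2,\ldots,z_N$ at a general point of $E=\{z=0\}$. Let $\O$ be the completed local ring at the generic point of $E$, and let $\widehat K=\Frac\O$. Let $\mathcal T$ be the free $\O$-module with basis $z\,\partial/\partial z,\partial/\partial z_2,\ldots,\partial/\partial z_N$.

Write $\B\otimes\widehat K=M_r(D)$, where $D$ is a division algebra with valuation ring $\O_D$ and maximal ideal $\mathfrak P$. Since the residue characteristic is zero, $D$ has an unramified splitting field and ramification index $e$, and
\begin{equation}\label{eq-dim}
\dim_{\k(E)}\O_D/\mathfrak P=n^2/(r^2e)
\end{equation}
(see \cite{JW}). The reduced trace maps $\O_D$ to $\O$ and $\mathfrak P$ to $z\O$.

\begin{lemma}\label{lem-lift}
Each $\partial\in\mathcal T$ extends to a derivation of $D$ such that $\partial(x)x^{-1}\in\O_D$ for all $x\in D^*$.
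\end{lemma}

\begin{proof}
Let $K'/\widehat K$ be a finite unramified Galois extension splitting $D$, with valuation ring $\O'$. The order $\O_D\otimes\O'$ has the principal radical $\mathfrak P\otimes\O'$, so it is hereditary. In a suitable basis it therefore consists of the matrices over $\O'$ that are block triangular modulo $z$ \cite[Theorem 39.14]{Rei}. The derivation $\partial$ preserves $\O'$ and $z\O'$. So its entrywise extension preserves this order and its radical.

Averaging over the Galois group gives a derivation of $D$ that extends $\partial$ and preserves $\O_D$ and $\mathfrak P$. The assertion now holds for the units of $\O_D$ and for a generator of $\mathfrak P$. It follows for all of $D^*$ from
\begin{equation}\label{eq-cocycle}
\partial(xy)(xy)^{-1}=\partial(x)x^{-1}+x\big(\partial(y)y^{-1}\big)x^{-1}.\qedhere
\end{equation}
\end{proof}

Choose such extensions for a basis of $\mathcal T$, extend them $\O$-linearly, and let them act entrywise on $M_r(D)$. Let $\mathcal W$ be the group of $\widehat K$-valued alternating $\O$-bilinear forms on $\mathcal T$. For $x,y\in\GL_r(D)$ define $(x|y)\in\mathcal W$ by
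$$(x|y)(\partial,\partial')=\Trd\big(x^{-1}\partial(x)\,\partial'(y)y^{-1}-x^{-1}\partial'(x)\,\partial(y)y^{-1}\big).$$
We use the same notation for $x,y\in D^*$. This is the antisymmetrized cup product of the $1$-cocycles \eqref{eq-cocycle}, so it is a $2$-cocycle. It defines a central extension $\GL_r(D)\times\mathcal W$ of $\GL_r(D)$. Writing $\hat x=(x,0)$, we have $\hat x\hat y=(xy,(x|y))$.

The cocycle $\gamma\mapsto\partial(\rho(\gamma))\rho(\gamma)^{-1}$ represents the tangent vector $\partial$ in $H^1(\pi,\operatorname{Ad}\rho)$. A different extension of $\partial$ differs by an inner derivation and changes it by a coboundary. Goldman's form is the cup product evaluated on the fundamental class. Hence, for arbitrary lifts $\tilde P_i,\tilde Q_i$ of $\rho(P_i),\rho(Q_i)$,
\begin{equation}\label{eq-goldman}
\prod_{i=1}^g[\tilde P_i,\tilde Q_i]=(1,\pm2\omega).
\end{equation}
For a subgroup $H\subset D^*$, let $\mathcal W_H\subset\mathcal W$ be the subgroup generated by the forms $(x|y)$ with $x,y\in H$.

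\begin{lemma}\label{lem-bruhat}
There is a subgroup $H\subset D^*$, generated by $-1$ and at most $2gr^2$ other elements, such that $2\omega\in\mathcal W_H$.
\end{lemma}

\begin{proof}
We compute in the extension modulo $\mathcal W_H$, enlarging $H$ as we go. Let $\mathsf B_H$ be the group of upper triangular matrices with diagonal entries in $H$. There are three rules.

(a) For upper triangular $b,b'$ we have $(b|b')=\sum_i(b_{ii}|b'_{ii})$. So $b\mapsto\hat b$ is a homomorphism on $\mathsf B_H$.

(b) For a permutation matrix $\sigma$ we have $(\sigma|x)=(x|\sigma)=0$ for all $x$.

(c) Let $s$ be the transposition $(i,i+1)$, and let $\varepsilon(x)=1+xE_{i,i+1}$. For $x\neq0$,
$$s\,\varepsilon(x)\,s=\varepsilon(x^{-1})\,s\,b_x,\qquad b_x=\begin{pmatrix}x&1\\0&-x^{-1}\end{pmatrix},$$
where $b_x$ is placed in rows and columns $i,i+1$. The $(i,i+1)$ entry of $\partial(b_x)b_x^{-1}$ is $\partial(x)$. It follows that
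$$(\varepsilon(x^{-1})|sb_x)(\partial,\partial')=\Trd\big(\partial(x^{-1})\partial'(x)-\partial'(x^{-1})\partial(x)\big)=0.$$
Together with (b), this shows that the identity remains true with a hat on each factor.

Call an element \emph{normal} if it equals $\hat u\hat\sigma\hat b$, with $u$ upper unipotent, $\sigma$ a permutation matrix and $b\in\mathsf B_H$. By (a), normal elements are stable under right multiplication by lifts $\hat b'$, $b'\in\mathsf B_H$. We claim that $\hat u\hat\sigma\hat b\hat s$ is normal after adjoining at most one element to $H$.

Write $b=\varepsilon(x)b'$, where $b'$ has zero $(i,i+1)$ entry. Then $b''=sb's\in\mathsf B_H$, and by (a) and (b),
$$\hat u\hat\sigma\hat b\hat s=\hat u\,\hat\sigma\,\widehat{\varepsilon(x)}\,\hat s\,\hat b''.$$
If $x=0$ or $\sigma(i)<\sigma(i+1)$, then $\sigma\varepsilon(x)\sigma^{-1}$ is upper unipotent. We absorb it into $u$ and obtain a normal element. Otherwise adjoin $x$ to $H$ and put $\sigma'=\sigma s$. By (c),
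$$\hat\sigma\,\widehat{\varepsilon(x)}\,\hat s=\hat\sigma'\,\widehat{\varepsilon(x^{-1})}\,\hat s\,\hat b_x=\hat u'\,\hat\sigma\,\hat b_x,$$
where $u'=\sigma'\varepsilon(x^{-1})\sigma'^{-1}$ is upper unipotent and $b_x\in\mathsf B_H$. This proves the claim.

Now take a Bruhat decomposition $u\sigma b$ of each of the $2g$ matrices $\rho(P_i),\rho(Q_i)$, and use $\hat u\hat\sigma\hat b$ as its lift. Start with the group $H$ generated by $-1$ and the $2gr$ diagonal entries of the factors $b$. The left side of \eqref{eq-goldman} is a word in lifts of elements of $\mathsf B_H$ and at most $4g\binom r2$ simple transpositions. By the claim it is normal for a group $H$ generated by $-1$ and at most $2gr+4g\binom r2=2gr^2$ elements. Its image $u\sigma b$ is the identity matrix, so $\sigma=1$ and $\hat u\hat b=\hat1$. Thus $2\omega\in\mathcal W_H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-vanish}]
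By Lemmas \ref{lem-lift} and \ref{lem-bruhat}, $\omega$ takes values in $\O$ on $\mathcal T$. Let $h_1,\ldots,h_k$, with $k\leq2gr^2$, generate $H$ together with $-1$. Consider the $\k(E)$-linear map
$$\mathcal T/z\mathcal T\longrightarrow(\O_D/\mathfrak P)^k,\qquad\partial\longmapsto\big(\partial(h_j)h_j^{-1}\big)_j.$$
By \eqref{eq-dim} its kernel has codimension at most $2gn^2/e$.

Let $\partial$ represent an element of this kernel. Conjugation preserves $\mathfrak P$, so by \eqref{eq-cocycle} both $\partial(h)h^{-1}$ and $h^{-1}\partial(h)$ lie in $\mathfrak P$ for all $h\in H$. Hence $(h|h')(\partial,\partial')\in z\O$ for all $h,h'\in H$ and $\partial'\in\mathcal T$.

The reduction of $\omega$ modulo $z$ therefore has rank at most $2gn^2/e$. So the Pfaffian of $\omega$ in our basis of $\mathcal T$ vanishes to order at least $N/2-gn^2/e$. Up to a constant, $\omega^{N/2}$ is this Pfaffian times $z^{-1}dz\wedge dz_2\wedge\cdots\wedge dz_N$. Since $N/2-1=(g-1)n^2$, the bound follows.
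\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
If $G=\GL_n$, let $K=\k(X)$. If $G=\SL_n$, let $K=\k(X\times\mathbb G_m^{2g})$. In the second case, twisting by characters of $\pi$ makes $K$ a finite extension of the function field of the $\GL_n$-character variety. The form $\omega$ pulls back to the sum of the Goldman form of $X$ and a log-canonical form on $\mathbb G_m^{2g}$. In both cases $\alpha$ has order $n$ in $\Br K$, by Lemma \ref{lem-order}.

Suppose that the coordinates exist. Then $K=\k(y_1,\ldots,y_N)$ for suitable $y_i$ such that $\omega^{N/2}$ is a constant multiple of $d\log y_1\wedge\cdots\wedge d\log y_N$. This form has no zeros on $\mathbb P^N$. By Proposition \ref{prop-vanish}, the residue of $\alpha$ along every prime divisor of $\mathbb P^N$ has order $e\leq g/(g-1)$. Hence $\alpha=0$ if $g\geq3$, and $2\alpha=0$ if $g=2$. This contradicts the assumptions on $(g,n)$.
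\end{proof}

\section{Skein algebras}\label{sec-skein}

From now on $A\in\k$ is transcendental over $\Q$, and $S=S(\Sigma_{g,p})$. This is the algebra of framed links in $\Sigma_{g,p}\times[0,1]$ modulo the Kauffman bracket relations. We use the following results.

\begin{itemize}
\item[(S1)] The algebra $S$ is a Noetherian domain. The isotopy classes of multicurves without contractible components form a basis, with structure constants in $\Z[A^{\pm1}]$. The boundary curves are central \cite{PS}.
\item[(S2)] At $A=-1$, over an algebraically closed field of characteristic zero, the skein algebra is the coordinate ring of the $\SL_2$-character variety $X$, a curve corresponding to minus its trace \cite{PS}. The commutator divided by $A+1$ reduces to a nonzero multiple of the Goldman bracket \cite{BFK}. For $2g+p\geq3$ this bracket is nondegenerate on the generic fibre of the boundary traces \cite{Go}, \cite{GHJW}.
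\item[(S3)] For $2g+p\geq3$, the algebra $S$ embeds in the skew field of a quantum torus whose parameters are integer powers of a fixed square root $A^{1/2}$. This is \cite{BW} for $p>0$ and \cite{DS} for $p=0$.
\end{itemize}

\subsection{Genus one and two}
Put $q=A^2$.

\begin{proposition}\label{prop-positive}
We have $\Frac S(\Sigma_{1,0})\simeq\Frac\k_q[x,y]$, and $\Frac S(\Sigma_{2,0})$ is as stated in Theorem \ref{thm-main1}.
\end{proposition}

\begin{proof}
By \cite{FG}, $S(\Sigma_{1,0})$ is the algebra of $\iota$-invariants of the quantum torus generated by $x^{\pm1}$ and $\delta^{\pm1}$. It lies in $\K=(\k(x)*\Z)^\iota$ and contains $x+x^{-1}$ and $\delta+\delta^{-1}$. By Proposition \ref{prop-support} it generates the same skew field as $\K$. So do $u$ and $w$, by Lemma \ref{lem-uw} and the same proposition. They satisfy the relation of a simple quantum torus, and hence no further relations. This proves the first claim.

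For genus two let $L=\k(x_1,x_2,x_3)$, and let $\delta_i$ multiply $x_i$ by $q$ and fix the other variables. Let $W=(\Z/2)^3$ act by inverting the variables. By Cooke and Samuelson \cite{CS}, $S(\Sigma_{2,0})$ is the $t=q$ specialization of the algebra of Arthamonov and Shakirov \cite{AS}. In the normalization of \cite[Section 2]{Seven}, this is the subalgebra of $L*\Z^3$ generated by $\Gamma=\k[x_i+x_i^{-1}:i=1,2,3]$ and the three operators
$$O_k=\sum_{a,b=\pm1}ab\,\frac{(1-qx_i^ax_j^bx_k)(1-qx_i^ax_j^bx_k^{-1})}{q\,x_i^ax_j^b\,(x_i-x_i^{-1})(x_j-x_j^{-1})}\,\delta_i^a\delta_j^b,\qquad\{i,j,k\}=\{1,2,3\}.$$
These operators are $W$-invariant. Their supports generate, as a monoid, the lattice $\M\subset\Z^3$ of vectors with even sum. Thus $S(\Sigma_{2,0})$ is a Galois ring in $\K=(L*\M)^W$, and it generates the same skew field as $\K$.

Let $u_i,w_i$ be the elements of Lemma \ref{lem-uw} in the $i$-th variable. With their inverses they generate a simple quantum torus of rank six. Let $\mathcal E$ be the skew field generated by its monomials of even total degree. A product of any two of the six elements lies in $\K$, so $\mathcal E\subset\Frac S(\Sigma_{2,0})$. Conversely, $\mathcal E$ contains $\Gamma$ by Lemma \ref{lem-uw}. It also contains the elements $u_iu_j\in\K$, $i\neq j$, which have the same supports as the $O_k$. By Proposition \ref{prop-support}, $\mathcal E$ contains $\K$. Therefore $\Frac S(\Sigma_{2,0})=\mathcal E$.

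Finally, $\mathrm{Sp}_6(\Z)$ acts transitively on the sublattices of index two in $\Z^6$. So the lattice of even monomials is isometric to $2\Z\oplus\Z^5$, which gives the parameters $q,q,q^2$.
\end{proof}

\subsection{The semiclassical limit}
Assume $2g+p\geq3$ and $(g,p)\neq(0,3)$. Put $\hbar=A+1$, and extend the $\hbar$-adic valuation of $\Q(A)$ to a valuation $v$ of $\k$. Its residue field $\kappa$ is algebraically closed of characteristic zero. We now take $X$ over $\kappa$. Let $F=\k(t_1,\ldots,t_p)$ be the field generated by the boundary curves, and let $\bar F\subset\kappa(X)$ be the field generated over $\kappa$ by the boundary traces.

\begin{proposition}\label{prop-limit}
If $\Frac S$ is a quantum Weyl field, then $\kappa(X)=\bar F(y_1,\ldots,y_N)$, where the $y_i$ are algebraically independent over $\bar F$ and $\{y_i,y_j\}=c_{ij}y_iy_j$ with $c_{ij}\in\kappa$.
\end{proposition}

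\begin{proof}
Extend $v$ to $S$ by taking the minimum over the coefficients in the basis of multicurves. The reduction of $S$ is the domain $\kappa[X]$, so this is a valuation. It extends to $\D=\Frac S$, with value group $v(\k^*)$ and residue field $\kappa(X)$. The residue field of $F$ is $\bar F$. By (S2),
$$v(ab-ba)\geq v(a)+v(b)+v(\hbar)$$
on $S$. This persists on $\D$, by the Leibniz rule and the identity $[a,b^{-1}]=-b^{-1}[a,b]b^{-1}$. Thus $\hbar^{-1}[\ ,\ ]$ induces a Poisson bracket on $\kappa(X)$, which is a nonzero multiple of the Goldman bracket. Its Poisson center is algebraic over $\bar F$ by (S2). Hence the Poisson center equals $\bar F$, by Proposition \ref{prop-boundary} if $p>0$ and trivially if $p=0$.

We claim that the center of $\D$ is $F$. The multicurves without boundary-parallel components form an $F$-basis of $FS$, and $v$ is the minimum over the coefficients in this basis. Suppose that $ab^{-1}\notin F$ is central, with $a,b\in FS$. Rescale $b$ so that $v(b)=0$ and one of its coefficients is $1$. Subtract an $F$-multiple of $b$ from $a$ to make the same coefficient of $a$ zero, and rescale $a$ so that $v(a)=0$. The new element $ab^{-1}$ is still central. Its residue is Poisson central and does not lie in $\bar F$, a contradiction.

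Now let $\D=\D_\lambda$ for a lattice $M$. Apply \eqref{eq-lead} in the skew field provided by (S3). It shows that $\lambda=A^{\mu/2}$ for an integral alternating form $\mu$ on $M$. The radical $R$ of $\lambda$ is the kernel of $\mu$, so it is a direct summand of $M$, and $\k(R)=F$ by the claim. Consequently $\D$ is the skew field of a quantum torus over $F$ with generators $x_1,\ldots,x_N$ and parameters $q_{ij}=A^{\mu_{ij}/2}$, where $\det(\mu_{ij})\neq0$.

Rescale the $x_i$ so that $v(x_i)=0$, and let $y_i$ be their residues. The residue field is commutative, so $q_{ij}$ has residue $1$. From $q_{ij}^2=(\hbar-1)^{\mu_{ij}}$ we see that $(q_{ij}-1)/\hbar$ has residue $-\mu_{ij}/2$. For the induced bracket this gives
$$\{y_i,y_j\}=-\tfrac12\mu_{ij}\,y_iy_j.$$
This matrix of brackets is invertible and $\bar F$ is Poisson central. So the $y_i$ are algebraically independent over $\bar F$. It follows that $v(\sum c_mx^m)=\min v(c_m)$ for $c_m\in F$. Hence the residue field of $\D$ is $\bar F(y_1,\ldots,y_N)$.
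\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
If $g=0$ and $p\leq3$, every multicurve is parallel to the boundary, and $S$ is a commutative polynomial ring. The closed surfaces of genus one and two are covered by Proposition \ref{prop-positive}.

In all other cases Proposition \ref{prop-limit} applies. If $p>0$, its conclusion contradicts Proposition \ref{prop-boundary} over the field $\kappa$. If $p=0$ and $g\geq3$, it contradicts Theorem \ref{thm-main2} for $\SL_2$ over $\kappa$.
\end{proof}

\begin{remark}
The exception in Theorem \ref{thm-main2} is necessary: by Propositions \ref{prop-positive} and \ref{prop-limit}, the $\SL_2$-character variety in genus two has log-canonical generators. By Theorem \ref{thm-main3}, the quantum torus describing $\Frac S(\Sigma_{2,0})$ is unique up to isomorphism. In particular, this skew field is not that of a tensor power of a single quantum plane.
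\end{remark}

\end{document}
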